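# The exact consistency–robustness frontier for robust makespan scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alghouass, Balkanski, Goyal and Megow asked for the optimal tradeoff between consistency and robustness in makespan scheduling with a predicted scenario. For identical machines and arbitrary uncertainty sets, they obtained robustness $4\lambda+4$ at consistency $1+1/\lambda$. We determine the optimal robustness for every $\lambda>0$. It is a step function, equal to $\lceil\lambda\rceil-1$ for all $\lambda>4$. In that range, arbitrary uncertainty is no harder than interval uncertainty. We also determine the exact frontiers for restricted assignment under interval and budgeted uncertainty, and show that the additional loss for budgeted uncertainty is inherent there.

## 1. Introduction

### The model

We use the model of [1]. An instance has $m$ machines, a bounded set $\mathcal U\subseteq\mathbb R_{\ge0}^n$ of job-size vectors, and a prediction $\hat p\in\mathcal U$. A schedule $S$ is *$\alpha$-consistent* and *$\beta$-robust* if

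$$C_{\max}(S,\hat p)\le\alpha\min_T C_{\max}(T,\hat p),\qquad \sup_{p\in\mathcal U}C_{\max}(S,p)\le\beta\min_T\sup_{p\in\mathcal U}C_{\max}(T,p).$$

Under *interval* uncertainty, $\mathcal U=\prod_j[p_j^-,p_j^+]$. Under *budgeted* uncertainty, in addition, at most $\Gamma$ jobs may exceed $p_j^-$. Under *arbitrary* uncertainty there is no restriction on $\mathcal U$. The machines are either identical, or each job has a fixed set of eligible machines (*restricted assignment*).

For a class of instances, let $\beta^*(\lambda)$ be the infimum of all $\beta$ such that every instance has a $(1+1/\lambda)$-consistent, $\beta$-robust schedule. This is the frontier for deterministic algorithms with unrestricted running time, the setting of the main upper bounds in [1].

### Previous results

To our knowledge, the best previous bounds are those of [1]:

- $\beta^*\le\lambda+1$ for interval uncertainty, on identical machines and for restricted assignment (§3.1).
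- $\beta^*\le\lambda+2$ for budgeted uncertainty, in both environments (§4.1).
- $\beta^*\le4\lambda+4$ for arbitrary uncertainty on identical machines (§5.1, stated there as $(1+2/\lambda,\,2\lambda+4)$).
- $\beta^*\ge\lceil\lambda\rceil-1$ in all these classes (§3.2).

For two size vectors on identical machines, the first tradeoff goes back to Saule, Dutot and Mounié [2].

The conclusion of [1] poses two questions. What is the best tradeoff for arbitrary uncertainty on identical machines? Is the additional loss for budgeted uncertainty inherent?

### New results

Define

$$\kappa(\lambda)=\begin{cases}2&0<\lambda\le1,\\ 3&1<\lambda\le3,\\ 4&3<\lambda\le4,\\ \lceil\lambda\rceil-1&\lambda>4.\end{cases}$$

**Theorem 1.** For identical machines and arbitrary uncertainty, $\beta^*(\lambda)=\kappa(\lambda)$ for every $\lambda>0$. The same equality holds for interval uncertainty when $\lambda>4$, and for budgeted uncertainty when $\lambda\le1$ or $\lambda>4$.

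Thus one bound improves all three upper bounds on identical machines: the arbitrary and budgeted bounds for every $\lambda$, and the interval bound for every $\lambda>2$.

**Theorem 2.** For restricted assignment and every $\lambda>0$, we have $\beta^*(\lambda)=\lambda+1$ under interval uncertainty and $\beta^*(\lambda)=\lambda+2$ under budgeted uncertainty.

The new part of Theorem 2 is the pair of lower bounds. The upper bound in Theorem 1 follows from a packing theorem.

**Theorem 3.** Let $(K,L)$ be $(2,1)$, $(3,3)$, or $(K,K+1)$ for an integer $K\ge4$. Consider coloured jobs with at most $m$ colours and total size at most $mL$. Suppose the jobs of size greater than $1$ can be assigned to $m$ machines with loads at most $L$. Then all jobs can be assigned so that every machine has load at most $L+1$ and at most $K$ colours.

Grouping jobs by their machine in a robust optimum, and filling machines just past a target load, are ideas from [1]. The first case of Lemma 5 is in the spirit of the sliding-window method for class-constrained packing [3, 4]. The algorithm of [1] leaves large jobs in place. Most of our work goes into rearranging them so that their colours are also charged to the budget of $m$ colours.

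## 2. Completing partial schedules

A job is *big* if its size exceeds $1$, and *small* otherwise. A *solution* is a schedule as in the conclusion of Theorem 3.

A *state* places all big jobs and possibly some small jobs, with loads at most $L+1$. We use the following notation.

- Machine $i$ has *room* $y_i=L-\text{load}_i\ge-1$.
- It has $s_i\ge0$ *slots*, where $s_i$ is a specified integer such that $i$ holds at most $K-s_i$ colours. Adding a new colour uses one slot.
- A colour $c$ is *pending* if it has unplaced jobs. Their total size is its *mass* $w_c$.
- Machines are *open* or *closed*. Closed machines receive no more jobs.

The *slack* is $\sum_{i\text{ open}}y_i-\sum_cw_c$, and a state is *solvent* if its slack is nonnegative. Initially all machines are open, so solvency follows from the bound on total size. Placing jobs on open machines, or moving jobs between them, does not change the slack. Closing machine $i$ changes it by $-y_i$.

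To **pour** colour $c$ into machine $i$, do the following.

- If $w_c\le y_i+1$, place all its unplaced jobs on $i$.
- Otherwise, place an inclusion-maximal subset that keeps the load at most $L+1$, and close $i$. If the remaining mass $w'$ is below $1$, replace the remaining jobs by one job of size $1$.

Pouring does not decrease the slack. In the second case, a job of size at most $\min(1,w')$ does not fit, so the final room satisfies $-y_i>1-\min(1,w')$. This pays for the enlargement. A solution with enlarged jobs gives a solution with the original jobs.

**Lemma 4.** A solvent state yields a solution if every pending colour has $w_c\ge1$ and every open machine has $y_i\le s_i$.

*Proof.* If a colour is pending, some open machine has $y_i>0$, and hence $s_i\ge1$. Pour the colour into it. Either the machine is closed, or the colour is finished and $y_i$ drops by at least $1$. The hypotheses persist, so we can repeat. ∎

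Call an open machine a *Z-machine* if $s_i=0$, and a *B-machine* if $s_i=1$ and $y_i>1$. Let $z$ and $b$ be their numbers. Let $M$ be the number of open machines and $C$ the number of pending colours.

**Lemma 5.** Consider a solvent state with $C+b\le M$, in which every open machine has $s_i\ge1$ and $0\le y_i\le s_i+1$. If all pending colours have $w_c\ge1$, or all open machines have $s_i\ge2$, then there is a solution.

*Proof.* We use induction on $M$ and may assume $C\ge1$. Let $w$ be the smallest pending mass. An open machine is *low* if $y_i+1<w$. It is *hungry* if the $s_i$ heaviest pending colours (all of them, if there are fewer) have total mass less than $y_i$. A hungry machine with one slot is a B-machine.

*(a) Some open machine $i$ is neither low nor hungry.* We make its room nonpositive as follows.

- If $i$ is a B-machine, pour the heaviest colour.
- If $s_i=1$ and $y_i\le1$, pour the lightest colour, which fits entirely.
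- If $s_i\ge2$ and the heaviest colour fits entirely, pour it. Continue in decreasing order of mass until the room is nonpositive. At most $s_i$ colours are needed.
- If $s_i\ge2$ and the heaviest colour does not fit entirely, pour the lightest colour and then the heaviest.

Close $i$. In each case $C+b$ drops by at least one, so induction applies.

*(b) All open machines are low.* If there is a B-machine, pour any colour into it. This closes it and decreases $b$. If there is none, then $Cw\le\sum_{i\text{ open}} y_i<Mw$, so $C+b<M$, and we pour any colour into any open machine. Induction applies in both cases.

In the remaining cases every open machine is low or hungry, and at least one is hungry.

*(c) At most one machine is low.* At least $M/2$ machines are hungry. They have at least $M-b\ge C$ slots in total, and each can take any $s_i$ colours entirely. This gives a solution.

*(d) Two machines $i,j$ are low.* Then $w>1$. Give a hungry machine $h$ its $s_h$ heaviest colours and close it. If no colour remains, we are done. Otherwise $C+b$ has dropped by at least two, a colour $c$ of mass $w$ remains, and the slack has dropped by at most

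$$s_h+1-s_hw\le2-w.$$

We now recover this loss. Place on $i$ a subset of the unplaced jobs of $c$ with total size $a\in[(1+y_i)/2,\,1+y_i]$. Such a subset exists: take a single job of size at least $(1+y_i)/2$ if there is one, and otherwise add jobs greedily.

If $w-a>1$, close $i$. This gains slack $a-y_i\ge1-a>2-w$. Two machines have been closed, so induction applies.

If $w-a\le1$, put the rest of $c$ on $j$ and close both $i$ and $j$. This gains $w-y_i-y_j>2-w$. Three machines have been closed and $C+b$ has dropped by at least three, so induction applies. ∎

**Lemma 6.** Let $K\ge4$ and $L=K+1$. Consider a solvent state in which all pending colours have $w_c\ge1$, all open machines have $0\le y_i\le s_i+1$, and every Z-machine holds exactly $K$ big jobs and nothing else. If

$$\Phi:=C+b+3z\le M,$$

then there is a solution.

*Proof.* We use induction on $z$; the case $z=0$ is Lemma 5. Assume $C,z\ge1$. Call an open machine *ordinary* if it is neither a Z- nor a B-machine. There are at least $C+2z\ge3$ ordinary machines. Let $h$ be a Z-machine whose smallest job has size $1+x$. Then $y_h\le1-4x$.

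Suppose an ordinary machine $i$ has $y_i\ge x$. Move this job to $i$. Then $h$ becomes a B-machine, which lowers $\Phi$ by two. If the room of $i$ is now nonpositive, close $i$. Otherwise $i$ had room above $1$, and hence at least two slots, so at worst it becomes a B-machine. Induction applies in both cases.

Now suppose every ordinary machine has room less than $x$. Close $h$. This lowers $\Phi$ by three and costs at most $1-4x$ slack. Partition the unplaced jobs of one pending colour into groups of size at most $1$, merging groups until any two have total size above $1$. Every ordinary machine can take one group.

- If there are at most three groups, place them on three ordinary machines and close all three. This gains at least $1-3x$ and finishes a colour.
- If there are at least four, place two groups on two ordinary machines and close both. This gains at least $1-2x$ and leaves mass above $1$.

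In both cases solvency is restored and $\Phi\le M$ persists. ∎

## 3. Proof of Theorem 3

Take a counterexample with the fewest machines and, subject to that, the fewest jobs.

A *base* is an assignment of the big jobs alone with loads at most $L$. If machine $i$ holds $k_i$ jobs in a base, then $k_i\le K$. We set $s_i=K-k_i$, so that $0\le y_i\le s_i+1$.

A colour is *barren* if it has no small jobs. Otherwise it is *light* if its small jobs have total size at most $1$, and *heavy* if not. A light colour with no big jobs is *pure*. To place a colour means to place its small jobs.

### 3.1 Consequences of minimality

**(R1)** *In no base do two jobs of the same colour share a machine. If machine $i$ holds colour $c$ in a base, every small job of colour $c$ is larger than $y_i$.*

Otherwise we could merge two jobs of one colour into a single big job and obtain a smaller counterexample.

**(R2)** *There is no reduction.* Here a *reduction* is a state with a nonempty set $R$ of machines such that:

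- the machines in $R$ have loads in $[L,L+1]$ and at most $K$ colours each;
- together they hold all jobs of at least $|R|$ colours;
- all other machines have load at most $L$.

Indeed, deleting $R$ and its jobs would leave a smaller instance satisfying the hypotheses. Its solution would extend to ours.

Fix a base minimizing $\sum_i k_i^2$. If all $s_i\ge2$, Lemma 5 gives a solution. This covers $(K,L)=(2,1)$. So $K\ge3$, and some machine holds at least $K-1$ jobs.

**(F1)** *If $s_i\ge3$, then $y_i<2$. If there is a Z-machine, its smallest job has size $e\le5/4$, and $s_i\ge2$ implies $y_i<e$.*

By the choice of base, no job can move to a machine with at least two fewer jobs while keeping loads at most $L$. A machine with at least $K-1$ jobs has one of size at most $L/(K-1)<2$. Z-machines occur only when $K\ge4$, and then $L/K\le5/4$.

We will use several bipartite graphs between light colours and machines. Each contains the *own edges*, which join a colour to the machines holding a big job of that colour. Write $N(A)$ for the neighbourhood of a set $A$ of light colours. Since there are at most $m$ colours, we have the following.

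**(H)** *If the machines outside $N(A)$ together hold at least $m-|N(A)|$ colours, then $|N(A)|\ge|A|$.*

**(F2)** *With own edges alone, every nonempty set $A$ of non-pure light colours has $|N(A)|>|A|$.*

Otherwise take a minimal nonempty $A$ with $|N(A)|\le|A|$. By minimality and Hall's theorem, $A$ has a perfect matching with $N(A)$. Place each colour on its matched machine. By (R1), these machines get loads in $(L,L+1]$. They hold all jobs of the colours in $A$, so this is a reduction.

Call a job *medium* if its size lies in $(1,2]$. Call a machine *tight* if $s_i=1$, or if $s_i=2$ and $y_i>2$.

Every tight machine holds at least two medium jobs. For $K=3$, it has two big jobs of total size at most $3$. For $K\ge4$, it has either $K-1$ big jobs of total size at most $K+1$, or $K-2$ big jobs of total size less than $K-1$.

**(F3)** *Suppose there is a pure colour, of mass $w$. Then:*

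1. *every machine with $s_i\ge1$ has $y_i>w$;*
2. *all medium jobs on tight machines have different colours;*
3. *if $w\le1/2$, the second and third smallest jobs of the Z-machines have $2z$ different colours.*

If (1) fails, placing the pure colour on that machine is a reduction.

For (2), suppose medium jobs $f,f'$ on tight machines $i\ne i'$ have the same colour. Swap $f'$ with a medium job of $i$ other than $f$. By (R1), the result is not a base. So one of the two machines now has load above $L$, while the other has become lighter. The overloaded machine gained less than $1$, previously had room above $w$, and still has a slot. Placing the pure colour on it is a reduction.

For (3), the jobs in question have size at most $3/2$, since $K\ge4$. Suppose two of them, $f$ on $i$ and $f'$ on $i'$, have the same colour, with $f'$ at least as large as $f$. Swap $f'$ with the smallest job of $i$. Machine $i'$ does not get heavier. Machine $i$ gains a slot and at most $1/2$ in load. By (R1), its load exceeds $L$. Placing the pure colour on $i$ is a reduction.

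### 3.2 The case of no Z-machine

In addition to the own edges, join every pure colour to every non-tight machine. Hall's condition holds by (F2) for sets without a pure colour, and by (H) and (F3.2) for all other sets. So the light colours can be matched to distinct machines. Place each on its machine, and close the machines whose room becomes negative.

By (F1), a non-tight machine had $s_i\ge2$ and $y_i\le s_i$. Hence all open machines now satisfy $s_i\ge1$ and $0\le y_i\le s_i+1$. Only heavy colours are pending.

Charge each closed machine, and each newly created B-machine, to the light colour it received.

A B-machine of the base has room above $1$ and holds only medium jobs. By (R1), its colours are barren. Two such machines cannot share a colour, since a swap would put both jobs of that colour on one machine and keep both loads at most $L$. So these machines can be charged to distinct barren colours.

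It follows that $C+b+(m-M)\le m$. Lemma 5 gives a solution, a contradiction.

### 3.3 Rebalancing

From now on there is a Z-machine, so $K\ge4$ and $L=K+1$. Call the Z- and B-machines of the base *bad*. By (F1), all other machines have $s_i\ge1$ and $0\le y_i\le s_i$.

The *excess* of a big job is its size minus $1$. A bad machine holds $K$ or $K-1$ jobs, of total excess at most $1$. Call a job of a bad machine *fat* if its excess is above $1/2$, and *lean* otherwise. Each bad machine has at most one fat job and at least two lean jobs.

**Lemma 7.** Let $Q$ be a set of $q$ bad machines. Choose $q$ disjoint two-element sets of their lean jobs, called *duos*. The jobs on $Q$ can be redistributed within $Q$ so that each machine receives:

- exactly one duo and at most one fat job;
- $K-d_i$ jobs in total, where $d_i\in\{0,1\}$;
- total excess $X_i\in[\rho,\rho+1]$, for a common $\rho\in[0,1]$.

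In particular, $y_i=1+d_i-X_i\ge-\rho\ge-1$.

*Proof.* Add a dummy of excess $0$ for each B-machine in $Q$. The duos form one layer of $q$ objects. Split the other $(K-2)q$ jobs and dummies into $K-2\ge2$ layers of $q$ objects, with all fat jobs in one layer and all dummies in another. Every object has excess in $[0,1]$.

Assign the layers one at a time, one object per machine, giving larger excesses to machines with smaller current totals. (This balancing step also appears in the appendix of [1].) Any two totals stay within $1$ of each other, since their difference is always the sum of two numbers in $[-1,1]$ of opposite signs. The final average is at most $1$. Discard the dummies and put $\rho=\min_iX_i$. ∎

### 3.4 The case of a Z-machine and a pure colour

Fix a pure colour, of mass $w$.

**Subcase A: some machine $h$ has $s_h\ge2$.** Let $e$ be as in (F1), so $y_h<e$. If $w+e\le y_h+1$, then moving that job to $h$ and placing the pure colour there is a reduction. Therefore

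$$0<y_h-w<e-1\le1/4.$$

If another colour had mass at least $1/4$, we could place the pure colour on $h$ and add small jobs of the other colour until the load reached $L$. This would also be a reduction. So all other colours have mass below $1/4$, and no colour is heavy.

In addition to the own edges, join every pure colour to all machines with a slot. Sets containing at most one pure colour satisfy Hall's condition, by the strict inequality in (F2) and the existence of $h$. If a set contains two pure colours, one of them has mass below $1/4$, so (F3.3) and (H) apply. Placing the light colours according to a matching gives a solution, a contradiction.

**Subcase B: all machines have $s_i\le1$.** We first show that the lean jobs contain $z+b$ disjoint monochromatic pairs.

Let $t=m-z$, let $\ell$ be the number of lean jobs, and let $D\le m-1$ be the number of colours with big jobs. There are at least $(\ell-D)/2$ disjoint monochromatic pairs. If $t=0$, then $\ell\ge3z$ and $D<z$, which suffices.

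Suppose $t>0$. By (F3.2), $2t\le D\le z+t-1$. Hence $t\le z-1$ and $D\le2z-2$. By (F3.3), $w>1/2$.

There are at most two fat jobs. Suppose there are three, and take a machine $h$ with $s_h=1$. As long as $y_h>w$, its total excess $2-y_h$ is below $3/2$. So it holds a job of size at most $3/2$, and one of the three fat jobs lies elsewhere. Swap these two jobs. The other machine gets lighter, and $y_h$ drops by less than $1$. After at most three swaps, $w-1<y_h\le w$. Placing the pure colour on $h$ is then a reduction.

Thus $\ell\ge4z+3b-2$, and $(\ell-D)/2\ge z+b$, as claimed.

Apply Lemma 7 to the set $Q$ of all bad machines, using monochromatic duos. Each $i\in Q$ now has $s_i=1+d_i$ slots and satisfies $y_i\le s_i-\rho$. So every machine satisfies

$$s_i\ge1,\qquad -\rho\le y_i\le s_i. \tag{1}$$

By (R1), some machine has negative room.

Take the own edges of this new assignment. Also join every light colour to all machines with negative room, and every light colour of mass at least $1-\rho$ to all machines of $Q$. Pouring along any edge either closes the machine or preserves $y_i\le s_i$. So if a matching covers all light colours, we pour along it and obtain a solution from Lemma 4.

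Otherwise, take a minimal set $A$ with $|N(A)|<|A|$, and put $R=N(A)$. The set $R$ contains all machines with negative room, so it is nonempty. By minimality and Hall's theorem, $R$ can be matched into $A$.

The machines outside $Q$ are unchanged and tight. Hence (H) and (F3.2) rule out $Q\subseteq R$. So every colour in $A$ has mass below $1-\rho$, and by (1) it fits entirely on any machine.

Place the matched colours. Now $R$ holds all jobs of $|R|$ colours, and $y_i\le s_i$ still holds.

While some $i\in R$ has $y_i>0$ and some colour has mass above $1$, add jobs of that colour to $i$, one at a time, until $y_i\le0$ or the colour is finished. This preserves $-1\le y_i\le s_i$.

If all machines of $R$ end with $y_i\le0$, we have a reduction. Otherwise every pending colour has mass at most $1$, and there are at most $m-|R|$ such colours. Each machine outside $R$ has a slot and nonnegative room, so it can take one of them. This gives a solution. Both outcomes are contradictions.

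### 3.5 The case of a Z-machine and no pure colour

**Step 1: choose the machines to rebalance.** By (F2), there is a matching $\mu$ of all light colours along own edges. Call a machine *lean-matched* if it is bad and its big job of the matched colour is lean. Choose $\mu$ to maximize the number of lean-matched machines.

Start with the set $Q$ of bad machines that are unmatched or lean-matched. While some light colour has exactly one lean job on $Q$, remove from $Q$ the machine $i$ holding that job, and call the colour $c(i)$. The colours $c(i)$ are distinct.

We claim that every removed machine is matched. Suppose a removed machine $i_0$ is unmatched. Define $i_{r+1}=\mu(c(i_r))$, continuing as long as the new machine is lean-matched.

If $i_{r+1}$ is lean-matched, it belonged to the initial $Q$ and holds a lean job of colour $c(i_r)$. It differs from $i_r$, which is either unmatched or matched to $c(i_{r-1})\ne c(i_r)$. So $i_{r+1}$ was removed before $i_r$.

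The sequence therefore ends at a machine $i_T$ that is not lean-matched. Rematching $c(i_r)$ to $i_r$ for all $r<T$ increases the number of lean-matched machines. This contradiction proves the claim.

The final set $Q$, of size $q\ge0$, has three properties:

- every bad machine outside $Q$ is matched;
- no light colour has exactly one lean job on $Q$;
- each of the at most $q$ light colours matched into $Q$ has at least two lean jobs on $Q$.

**Step 2: choose the duos.** Let $n_c$ be the number of lean jobs of colour $c$ on $Q$. From each colour form $\lfloor n_c/2\rfloor$ disjoint *pairs* of these jobs. If $c$ is heavy and $n_c=1$, call its job a *solo*.

If there are at least $q$ pairs and solos in total, select $q$ of them. Otherwise select all of them. In either case, include one designated pair of each light colour matched into $Q$.

There are at least $2q$ lean jobs on $Q$. So we can extend each selected solo to a duo, and add arbitrary further duos until there are $q$. Apply Lemma 7. Call a machine of $Q$ a *pair*, *solo* or *plain* machine, according to the origin of its duo. Set $s_i=1+d_i$ for pair machines, and $s_i=d_i$ for solo and plain machines.

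**Step 3: move fat jobs to plain machines.** Process the plain machines one at a time. While the current machine has $X_i<1$, and a fat job lies on another machine of $Q$ that is not an already processed plain machine, swap that fat job with a lean job of the current machine.

A machine with $X_i<1$ has at most one fat job, so a lean job is available. All $X_i$ stay in $[0,2]$, and the selected pairs and solos do not move. Each plain machine ends with at most two fat jobs.

Call a plain machine *deficient* if it ends with $X_i<1$. If a deficient machine exists, then all pairs and solos were selected, and all fat jobs on $Q$ lie on plain machines.

**Step 4: pour.** Perform the following pours, none of which uses a slot.

- Pour each light colour matched outside $Q$ into its matched machine. It fits entirely and, by (R1), makes the room negative.
- Pour each other light colour into the machine holding its designated pair.
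- Pour the heavy colour of each selected solo into the machine holding that solo.

Close every machine with $y_i<0$ or $y_i=s_i=0$.

The state is solvent, and all pending colours have mass at least $1$. Every open machine that is not deficient has $s_i\ge1$ and $0\le y_i\le s_i$. For machines of $Q$, the last inequality follows from $y_i=1+d_i-X_i$ before pouring, since an open solo machine has then received mass above $1$.

If no machine is deficient, Lemma 4 gives a solution.

**Step 5: count colours.** Suppose a deficient machine exists. The current Z- and B-machines are exactly the deficient machines with $d_i=0$ and $d_i=1$, respectively.

Give cost $1$ to each closed machine, cost $1$ to each B-machine, and cost $3$ to each Z-machine. To apply Lemma 6, it suffices to show that the total cost is at most the number of non-pending colours. This gives $(m-M)+b+3z\le m-C$.

A closed machine outside $Q$ has finished a light colour. So has a closed pair machine with $d_i=1$, because its room was nonnegative before Step 4. Charge these machines to those colours. We charge all remaining costs to barren colours.

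Every colour with $n_c\ge2$ satisfies $n_c\le3\lfloor n_c/2\rfloor$. Every colour with $n_c=1$ is barren or gives a solo. So the number of barren colours is at least

$$\#\{\text{lean jobs on }Q\}-3\,\#\{\text{pair machines}\}-\#\{\text{solo machines}\}. \tag{2}$$

Split (2) among the machines of $Q$. Machine $i$ holds at least $4-d_i$ big jobs, and Step 3 bounds how many of them are fat.

| Machine | Fat jobs | Contribution to (2) | Remaining cost |
|---|---|---|---|
| pair, $d_i=1$ | $0$ | $\ge0$ | $0$ |
| pair, $d_i=0$ | $0$ | $\ge1$ | $\le1$ |
| solo | $0$ | $\ge2$ | $\le1$ |
| plain, not deficient | $\le2$ | $\ge1$ | $\le1$ |
| deficient, $d_i=1$ | $\le1$ | $\ge2$ | $1$ |
| deficient, $d_i=0$ | $\le1$ | $\ge3$ | $3$ |

Every contribution covers the corresponding cost, so Lemma 6 gives a solution. This final contradiction proves Theorem 3. ∎

## 4. Proof of Theorem 1

### Upper bound

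Let $K=\kappa(\lambda)$, and take the corresponding $L$ from Theorem 3. Then $L\ge\lambda$.

Colour each job by its machine in an optimal robust schedule. If the predicted optimum is $0$, return that schedule. Otherwise, scale the predicted sizes so that their optimum is $L$, and apply Theorem 3.

The resulting schedule has consistency $(L+1)/L\le1+1/\lambda$. In every scenario, each colour has total size at most the robust optimum. Each machine holds at most $K$ colours, so the schedule is $K$-robust.

### Lower bounds

Write $\alpha=1+1/\lambda$. We specify predicted sizes $a$ and a bounded set $\mathcal D\ni0$ of nonnegative deviation vectors, and put

$$\hat p=a,\qquad \mathcal U=\{a+Hd:d\in\mathcal D\}.$$

In all our examples, the robust optimum for $\mathcal D$ is $1$. As $H\to\infty$, the robustness ratio of each of the finitely many schedules tends to its worst-case makespan over $\mathcal D$. It therefore suffices to bound that quantity for every $\alpha$-consistent schedule.

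In interval and budgeted examples, a *job $(a,v)$* has predicted size $a$ and deviation interval $[0,v]$. Then $\mathcal U$ is itself an interval or budgeted set.

**The bound $\lceil\lambda\rceil-1$, for interval uncertainty.** This is the construction of [1]. For an integer $1\le k<\lambda$, take $k+1$ machines, $k$ jobs $(1,0)$ and $k$ jobs $(1/k,1)$. The predicted optimum is $1$. Since $\alpha<1+1/k$, each job of the first kind must be alone. The other jobs then share a machine, giving worst-case makespan $k$. Interval uncertainty is a special case of the other two models.

**The bound $2$, for budgeted uncertainty.** Let $m\ge2\alpha$ and $\Gamma\ge2$. Take $m-1$ jobs $(0,1)$ and $2m\Gamma$ jobs $(1,1/\Gamma)$. The predicted optimum is $2\Gamma$. A robust optimum puts all jobs of the second kind on one machine.

If two jobs of the first kind share a machine, the worst-case makespan is at least $2$. Otherwise, exactly one machine has no job of the first kind. By consistency it holds at most $2\alpha\Gamma\le m\Gamma$ jobs. Some other machine therefore holds at least $\Gamma$ jobs of the second kind, and its worst-case load is at least $2-1/\Gamma$. Let $\Gamma\to\infty$.

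In the last two examples, the jobs have $m$ colours, and $\mathcal D$ consists of the $0/1$ vectors with at most one $1$ in each colour. The worst-case makespan is then the largest number of colours on a machine.

**The bound $3$, for $\lambda>1$.** Choose $\delta>0$ with $\alpha(1+\delta)<2$, and choose $m>4/\delta$. One colour has $m$ jobs of predicted size $1$. A second has $m$ jobs of predicted size $\delta$. Each of the other $m-2$ colours has one job of predicted size $0$.

In a consistent schedule, all predicted loads are below $2$. So the first colour appears on every machine, and the second on at least three. There are at least $m+3+(m-2)>2m$ machine–colour incidences. Hence some machine has at least three colours.

**The bound $4$, for $\lambda>3$.** Choose $\delta>0$ with $\alpha(3+\delta)<4$, and choose $m>12/\delta$. Three colours have $m$ jobs each, of predicted sizes $2$, $1$ and $\delta$ respectively. Each of the other $m-3$ colours has one job of predicted size $0$.

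In a consistent schedule, all predicted loads are below $4$. So each machine has exactly one job of size $2$, and hence exactly one of size $1$. The third colour appears on at least four machines. There are at least $2m+4+(m-3)>3m$ incidences, so some machine has at least four colours.

These four bounds match $\kappa(\lambda)$ in all the stated ranges. ∎

## 5. Proof of Theorem 2

The upper bounds are those of [1], quoted in Section 1. For the lower bounds we keep the conventions of Section 4.

**Interval uncertainty.** Choose positive integers $\ell,r$ with $r/\ell<\lambda$. Cut $[0,1]$ into $\ell$ equal intervals, one for each *left* machine. Also cut it into $r$ equal intervals, one for each *right* machine.

For each cell of the common refinement, of length $t$, create a job $(\ell t,rt)$. It is eligible for the left machine and the right machine whose intervals contain the cell. The cell jobs eligible for a left machine sum to $(1,r/\ell)$. Those eligible for a right machine sum to $(\ell/r,1)$.

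Give each left machine a job $(0,1)$, and each right machine a job $(1,0)$, eligible only there. Sending all cell jobs left shows that the predicted optimum is $1$. Sending them all right shows that the robust optimum for $\mathcal D$ is $1$.

There are at most $\ell+r-1$ cell jobs, and in any schedule each is absent from exactly one of its eligible machines. Since there are $\ell+r$ machines, **some machine receives all its eligible cell jobs**.

If this is a right machine, its predicted load is $1+\ell/r>\alpha$. So in a consistent schedule it is a left machine, and its worst-case load is $1+r/\ell$. Letting $r/\ell\uparrow\lambda$ gives $\beta^*\ge1+\lambda$.

**Budgeted uncertainty.** Choose $\delta>0$ with $\alpha(1+\delta)<1+\ell/r$, and a budget $\Gamma>r$. Take more than $\alpha(1+\delta)\Gamma/\delta$ disjoint copies of the construction, and one extra *hub* machine. For each left machine, add $\Gamma$ *dust* jobs $(\delta/\Gamma,1/\Gamma)$, eligible for that machine and the hub.

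Sending all cell and dust jobs left gives predicted makespan $1+\delta$. Sending all cell jobs right and all dust to the hub gives worst-case makespan $1$, because at most $\Gamma$ jobs deviate.

A consistent schedule puts at most $\alpha(1+\delta)\Gamma/\delta$ dust jobs on the hub. So some copy keeps all its dust on its left machines. In that copy, some machine receives all its eligible cell jobs, and by the choice of $\delta$ it is a left machine.

On this machine, let the job $(0,1)$, the at most $r$ cell jobs, and $\Gamma-r-1$ dust jobs deviate. The load is

$$2+\frac r\ell-\frac{r+1}{\Gamma}.$$

Letting $\Gamma\to\infty$ and then $r/\ell\uparrow\lambda$ gives $\beta^*\ge2+\lambda$. ∎

## 6. What remains open

Theorem 1 settles the question of [1] on arbitrary uncertainty.

For budgeted uncertainty, the tradeoff $(1+1/\lambda,1+\lambda)$ is impossible under restricted assignment for every $\lambda$. On identical machines it is impossible for $\lambda<1$, and achievable for $\lambda=1$ and all $\lambda\ge2$.

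We have not determined the identical-machine frontier for budgeted uncertainty when $1<\lambda\le4$, or for interval uncertainty when $\lambda\le4$. The exact frontiers for related machines under interval uncertainty, and for randomized algorithms, also remain open.

## References

[1] Y. Alghouass, E. Balkanski, V. Goyal, N. Megow. *A Consistency–Robustness Framework for Robust Optimization: Integrating Predictions into Robust Scheduling.* arXiv:2608.00848, 2026.

[2] E. Saule, P.-F. Dutot, G. Mounié. *Scheduling with storage constraints.* IPDPS, 2008.

[3] H. Shachnai, T. Tamir. *On two class-constrained versions of the multiple knapsack problem.* Algorithmica 29, 2001.

[4] L. Golubchik, S. Khanna, S. Khuller, R. Thurimella, A. Zhu. *Approximation algorithms for data placement on parallel disks.* SODA, 2000.
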